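# Every connected subcubic graph except the Petersen graph is packing $(1,2^5)$-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gastineau and Togni asked in 2016 whether the vertex set of every connected subcubic graph other than the Petersen graph can be partitioned into one independent set and five 2-packings. We prove that it can. This was previously known only for restricted classes, including planar graphs, where the proof is computer-assisted. Our proof does not use a computer. The number five is best possible, even if finitely many exceptions are allowed.

## 1. Introduction

Graphs are finite and simple. A graph is *subcubic* if its maximum degree is at most 3. For $S=(s_1,\dots,s_k)$, a *(packing) $S$-coloring* of $G$ is a partition of $V(G)$ into sets $V_1,\dots,V_k$ such that distinct vertices of $V_i$ are at distance greater than $s_i$. Exponents denote repetition. Thus a $(1^j,2^k)$-coloring is a partition into $j$ independent sets and $k$ *2-packings*. These colorings interpolate between proper colorings of $G$ and proper colorings of its square $G^2$.

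Gastineau and Togni [7] proved that every subcubic graph is $(1^2,2^3)$-colorable and $(1,2^6)$-colorable. The Petersen graph shows that no class can be dropped from either statement. In each case one can ask whether it is the only connected graph that needs all the classes.

The first problem is tied to the conjecture of Brešar, Klavžar, Rall and Wash [4] that the subdivision of a subcubic graph has packing chromatic number at most 5. Balogh, Kostochka and Liu [3] proved the bound 8, and Liu, Zhang and Zhang [10] improved it to 6. Hou, Liu and Wang [8] then settled both the conjecture and the first problem: every connected subcubic graph except the Petersen graph is $(1^2,2^2)$-colorable.

The second problem was posed in [7] and has remained open. The best general result is still $(1,2^6)$-colorability. The conjectured $(1,2^5)$-coloring was known to exist for:

- cubic Halin graphs (Tarhini and Togni [12]);
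- subcubic graphs with no two adjacent heavy vertices, where a vertex is heavy if it and all its neighbors have degree 3 (Mortada and Togni [11]);
- subcubic graphs in which every vertex of degree 3 lies on a cycle of length at most 4 (El Zein and Mortada [6]);
- subcubic planar graphs (Liu and Wang [9], by discharging and a computer check).

We solve the problem in full.

**Theorem 1.** *Every connected subcubic graph other than the Petersen graph is $(1,2^5)$-colorable.*

The Petersen graph is a true exception, since it has ten vertices, diameter 2 and independence number 4. Theorem 1 supplies the missing case between the theorem of Cranston and Kim [5] on squares of subcubic graphs ($j=0$ below) and that of Hou, Liu and Wang ($j=2$).

**Corollary 2.** *For $j=0,1,2$, every connected subcubic graph other than the Petersen graph is $(1^j,2^{8-3j})$-colorable.*

All three bounds are attained by the 8-cycle with its four long diagonals, which has diameter 2 and independence number 3. Section 6 shows that infinitely many connected graphs attain the bound in Theorem 1.

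**Method.** We need an independent set $I$ such that $G^2-I$ is 5-colorable. If $I$ is maximal, then $G^2-I$ has maximum degree at most 6, one more than Brooks' theorem can handle. We call an independent set $J$ *safe* if, however $J$ is completed to $I$, no 6-critical subgraph of $G^2-I$ contains all three neighbors of a vertex of $J$. Each neighbor of a safe set therefore loses one unit of degree in every critical subgraph.

Section 4 shows that a nonempty safe set can be enlarged until Brooks' theorem applies. Section 5 finds a nonempty safe set near a suitable cycle. Two special subgraphs are removed beforehand, in Section 2.

**Notation and tools.** We write $u\sim v$ for adjacency in $G$, and $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods in $G$. Two distinct vertices are *close* if their distance in $G$ is at most 2. A *good coloring* is a $(1,2^5)$-coloring with color 0 for the independent set and *positive* colors $1,\dots,5$ for the 2-packings. We use the following standard facts.

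- **Brooks' theorem.** A connected graph of maximum degree at most 5 that is not 5-colorable is $K_6$.
- **Hall's theorem**, in a special case. Three sets of size at least 2 have distinct representatives unless they are all the same 2-element set.
- **The Combinatorial Nullstellensatz** [1]. Suppose that $\prod X_i^{t_i}$ has nonzero coefficient in a real polynomial $P$ of degree $\sum t_i$. If $L_i\subseteq\mathbb R$ and $|L_i|>t_i$ for all $i$, then $P$ is nonzero at some point of $\prod L_i$.
- The Petersen graph is the only cubic graph of girth 5 on 10 vertices. The Heawood graph is the only cubic graph of girth 6 on 14 vertices. The dodecahedron is the only connected cubic plane graph whose faces are all bounded by 5-cycles.

## 2. Two reducible subgraphs

Define two graphs as follows.

- $Q_1$ has vertices $a_i,b_i,x_i$ for $i=1,2,3$. Its edges are $a_ib_j$ for $i\ne j$, together with $x_ia_i$ and $x_ib_i$. So $Q_1$ is a 6-cycle with a common neighbor added for each pair of opposite vertices.
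- $Q_2$ is obtained from the complete graph on $a_0,a_1,a_2,a_3$ by subdividing each edge $a_ia_j$ with a vertex $s_{ij}=s_{ji}$ and adding vertices $x_1,x_2,x_3$. Here $x_i$ is adjacent to $s_{0i}$ and $s_{jk}$, where $\{i,j,k\}=\{1,2,3\}$.

In both graphs the vertices $x_1,x_2,x_3$ have degree 2 and are pairwise at distance at least 3. All other vertices have degree 3. Adding a common neighbor of $x_1,x_2,x_3$ turns $Q_1$ into the Petersen graph and $Q_2$ into the Heawood graph.

**Lemma 3.** *Let $G$ be a connected subcubic graph other than the Petersen graph, and let $Q$ be an induced copy of $Q_1$ or $Q_2$ in $G$. If $G'=G-V(Q)$ has a good coloring, then so does $G$.*

*Proof.* Let $y_i$ be the neighbor of $x_i$ outside $Q$, if there is one.

Suppose first that $y_1=y_2=y_3=y$. Then $Q=Q_2$ and $G$ is the Heawood graph. Give color 0 to $y,s_{01},a_2,a_3$, and use the five positive colors on the pairs
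$$\{a_0,s_{23}\},\quad\{a_1,s_{02}\},\quad\{x_1,s_{12}\},\quad\{x_2,s_{03}\},\quad\{x_3,s_{13}\}.$$
Each pair consists of nonadjacent vertices on opposite sides of the bipartition, so this coloring is good.

By symmetry we may now assume that $y_3$, if it exists, is different from $y_1$ and $y_2$. Take a good coloring of $G'$ whose class 0 is a maximal independent set of $G'$. No two vertices of $G'$ have a common neighbor in $Q$, so this coloring is also valid for distances in $G$.

Let $\gamma_i$ be the color of $y_i$, with $\gamma_i=0$ if $y_i$ does not exist. If $y_1=y_2$, then at most three vertices of $G'$ are close to $y_1$. If in addition $\gamma_1=\gamma_3\neq0$, we can therefore give $y_1$ a different positive color. So we may assume:
$$\text{if }\gamma_1=\gamma_2=\gamma_3\neq0,\text{ then }y_1,y_2,y_3\text{ are distinct.}\tag{1}$$

Let $L_i$ be the set of positive colors that do not appear on $N_{G'}[y_i]$, or all five if $y_i$ does not exist. The set $N_{G'}[y_i]$ has at most three vertices, and one of them has color 0. Hence $|L_i|\ge3$. It suffices to find a good coloring of $Q$ such that:

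- $x_i$ has a color from $L_i$;
- $x_1$ and $x_2$ have different colors if $y_1=y_2$;
- if $\gamma_i\ne0$, then no neighbor of $x_i$ in $Q$ has color $\gamma_i$.

Suppose that $Q=Q_1$ and $\gamma_1=\gamma_2=\gamma_3\ne0$. The sets $L_i$ lie in a common 4-element set, so they share a color $\alpha$. Give every $x_i$ color $\alpha$, which is allowed by (1). Give every $a_i$ color 0, and give $b_1,b_2,b_3$ the three positive colors other than $\alpha$ and $\gamma_1$.

In all other cases, give $x_1$ and $x_3$ a common color from $L_1\cap L_3$, and give $x_2$ a different color from $L_2$. Rename the colors so that these two are 4 and 5.

If $Q=Q_1$, give every $a_i$ color 0. By Hall's theorem the sets $\{1,2,3\}\setminus\{\gamma_i\}$ have distinct representatives. Use them to color the $b_i$.

If $Q=Q_2$, give color 0 to $a_0,s_{12},s_{13},s_{23}$, and give $a_i$ color $i$ for $i=1,2,3$. It remains to give $s_{01},s_{02},s_{03}$ distinct positive colors, where $s_{0i}$ must avoid $i$, $\gamma_i$ and the color of $x_i$. Each has at least two available colors. The three available sets are not all the same 2-element set, since that set would avoid $1,2,3$ and the color of $x_1$. Hall's theorem completes the coloring. ∎

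The main work is the following statement.

**Proposition 4.** *Every connected cubic graph with no induced $Q_1$ or $Q_2$ has a good coloring.*

*Proof of Theorem 1 from Proposition 4.* We use induction on $|V(G)|$. Suppose that $G$ has an induced copy $Q$ of $Q_1$ or $Q_2$. Since $G$ is connected, no component of $G-V(Q)$ is cubic, so none is the Petersen graph. Induction and Lemma 3 give a good coloring of $G$.

Otherwise, take copies of $K_4$ with one edge subdivided. Join each vertex $v$ of $G$ to the degree-2 vertices of $3-\deg(v)$ new copies. The result is connected and cubic. It has no induced $Q_1$ or $Q_2$, because these graphs are 2-connected and have more than five vertices. By Proposition 4 it has a good coloring, which restricts to a good coloring of $G$. ∎

**Throughout Sections 3–5, $G$ is a counterexample to Proposition 4.** Thus $G$ is connected and cubic, has no induced $Q_1$ or $Q_2$, and has no good coloring.

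## 3. Obstructions and safe sets

An *obstruction* is a pair $(I,K)$ in which $I$ is an inclusion-maximal independent set of $G$, and $K$ is an inclusion-minimal subset of $V(G)\setminus I$ such that $G^2[K]$ is not 5-colorable. Every maximal independent set belongs to an obstruction, since $G$ has no good coloring. By minimality, $G^2[K]$ is connected and has minimum degree at least 5.

Fix an obstruction $(I,K)$. Every closed neighborhood $N[w]$ meets $I$, and hence contains a vertex outside $K$. Call $w$ *light* if $N[w]$ contains at least two vertices outside $K$. We will often use two observations:

- a vertex of $I$ is light exactly when it has a neighbor outside $K$;
- if $u\notin I\cup K$, then every vertex of $N[u]$ is light.

The three *branches* at a vertex $v$ are the sets $N[w]\setminus\{v\}$ for $w\in N(v)$. Their union is the set of vertices close to $v$. If $v\notin I$, then each branch at $v$ has at most two vertices outside $I$.

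**Lemma 5.** *Let $(I,K)$ be an obstruction and let $v\in K$.*

(a) *Every branch at $v$ meets $K$, and $v$ has at most one light neighbor.*

(b) *If $v$ has a light neighbor, then $v$ has degree exactly 5 in $G^2[K]$, and no vertex of $K$ lies in two branches at $v$.*

(c) *If $N(v)=\{p,x,z\}$ and $p$ is light, then $N[x]\cap N[z]\subseteq I\cup\{v\}$.*

*Proof.* The branch through $w$ contains at most two vertices of $K$, and at most one if $w$ is light. The three branches together contain at least five vertices of $K$. This gives (a) and (b).

For (c), let $y\in N[x]\cap N[z]$ with $y\ne v$. By (b), $y\notin K$. If also $y\notin I$, then $x$ is light, contrary to (a). ∎

**Definition.** An independent set $J$ is *safe* if, in every obstruction $(I,K)$ with $J\subseteq I$, every vertex of $J$ is light.

## 4. Enlarging a safe set

**Proposition 6.** *The counterexample $G$ has no nonempty safe set.*

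*Proof.* Suppose otherwise, and let $J\neq\emptyset$ be an inclusion-maximal safe set. Put
$$R=N(J),\qquad U=V(G)\setminus(J\cup R).$$
In an obstruction $(I,K)$ with $J\subseteq I$, every vertex of $R$ has a light neighbor in $J$. Lemma 5(a) therefore gives:

**(R)** A vertex of $R\cap K$ has exactly one neighbor in $J$, and its other two neighbors are not light.

If $X\subseteq U$ is nonempty and independent, then $J\cup X$ is independent but not safe. Since $J$ is safe, we obtain:

**(M)** For every nonempty independent $X\subseteq U$, there is an obstruction $(I,K)$ with $J\cup X\subseteq I$ in which some vertex of $X$ has all its neighbors in $K$.

**Claim 1.** *If $v\in R$ has a neighbor $x\in U$, then $N(v)=\{p,x,z\}$ with $p\in J$ and $z\in U$. Moreover, $N[x]\cap N[z]=\{v\}$.*

Write $N(v)=\{p,x,z\}$ with $p\in J$, and apply (M) to $\{x\}$. Then $v\in K$, so by (R) the vertex $z$ is not in $J$ and is not light. The vertex $v$ is light, since $p,x\in I$.

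If $z\in R$, then (R) gives $z\notin K$. As $z\notin I$, this makes $z$ light, a contradiction. Hence $z\in U$.

By Lemma 5(c), $N[x]\cap N[z]\subseteq I\cup\{v\}$. No neighbor of $x$ is in $I$. So $z\not\sim x$, and $v$ is the only common neighbor of $x$ and $z$. This proves Claim 1.

In this situation we call $z$ the vertex *opposite $x$ across $v$*.

**Claim 2.** *No vertex of $U$ has exactly one neighbor in $R$.*

Suppose that $x\in U$ has neighbors $v\in R$ and $y,y'\in U$. Let $z$ be opposite $x$ across $v$. By Claim 1, $z$ is distinct from and nonadjacent to both $y$ and $y'$.

If $y\not\sim y'$, apply (M) to $X=\{z,y,y'\}$. Then $x$ is light, so $v\notin K$ by (R). The branch at $x$ through $v$ consists of $v$, $z$ and a vertex of $J$, so it misses $K$. Thus $x\notin K$ by Lemma 5(a).

If $y\sim y'$, apply (M) to $X=\{z,y\}$. Then $v$ is light. If $x$ were in $K$, Lemma 5(c) would put both $y$ and $y'$ in $I$. So $x\notin K$. As $x\notin I$, the vertex $x$ is light, and $v\notin K$ by (R).

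In both cases $x,v\notin K$, and every vertex of $X$ is adjacent to $x$ or $v$. This contradicts (M) and proves Claim 2.

**Claim 3.** *Suppose that $x\in U$ has exactly two neighbors $v,w$ in $R$. Then the vertices $z,t$ opposite $x$ across $v,w$ are adjacent.*

Let $y$ be the neighbor of $x$ in $U$. By Claim 1, the vertices $y,z,t$ are distinct, and $y$ is adjacent to neither $z$ nor $t$. If $z\not\sim t$, apply (M) to $\{y,z,t\}$. Then $v$ and $w$ are light, so $x\notin K$ by Lemma 5(a). Hence $x$ is light, and $v,w\notin K$ by (R). Each of $y,z,t$ now has a neighbor outside $K$. This contradicts (M) and proves Claim 3.

**Claim 4.** *The set $U$ is independent.*

Suppose that some component of $G[U]$ has an edge. Since $G$ is connected and $J\ne\emptyset$, this component contains a vertex $x$ with a neighbor in $R$. By Claim 2, $N(x)=\{y,v,w\}$ with $y\in U$ and $v,w\in R$. Let $z,t$ be opposite $x$ across $v,w$. The vertices $x,y,z,t$ are distinct, and $z\sim t$ by Claim 3.

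By Claim 2, the third neighbor $v'$ of $z$ lies in $R$. By Claim 3 applied to $z$, the vertex opposite $z$ across $v'$ is adjacent to $x$. It lies in $U$, so it is $y$. In the same way, the third neighbor $w'$ of $t$ lies in $R$ and is adjacent to $y$. We have found the 8-cycle
$$x\,v\,z\,v'\,y\,w'\,t\,w\qquad\text{with chords }xy\text{ and }zt.$$
The vertices $v,v',w,w'$ are distinct, because they have different pairs of neighbors in $U$. Each has its third neighbor in $J$.

Apply (M) to $\{x,z\}$. Then $v\in K$. By (R), neither $x$ nor $z$ is light, so $w,y,v',t\in K$. By (R) applied to $w$, the vertex $t$ is not light, so $w'\in K$. Thus
$$W=\{v,w,v',w',y,t\}\subseteq K.$$
Every vertex of $W$ has a light neighbor. Indeed, four of them have a neighbor in $J$, while $y$ and $t$ have the light neighbors $v'$ and $w$. So all six have degree 5 in $G^2[K]$. Any two vertices of $W$ are close, except possibly the pairs $\{v,w'\}$ and $\{w,v'\}$.

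Suppose that $v$ and $w'$ are not close. Take a 5-coloring of $G^2[K\setminus W]$. Each of $v,w'$ is close to at most one colored vertex, so we can give them the same color. Now color $w,v',y,t$ greedily in this order. The first three are close to the uncolored vertex $t$, and $t$ sees one color twice, so a color is always available. This 5-colors $G^2[K]$, a contradiction.

Hence $v$ and $w'$ are close, and so they have a common neighbor $p\in J$. By the same argument, $w$ and $v'$ have a common neighbor $p'\in J$. As $G$ is cubic, $p\ne p'$. The 6-cycle $x\,v\,z\,t\,w'\,y$ together with $w,p,v'$ now induces $Q_1$. This contradiction proves Claim 4.

By Claim 4, $I=J\cup U$ is a maximal independent set with complement $R$. Take an obstruction $(I,K)$. Every vertex of $K$ has a light neighbor in $J$. By Lemma 5(b) and Brooks' theorem, $G^2[K]=K_6$. Lemma 5(b) also gives:
$$\text{any two vertices of }K\text{ are joined by exactly one path of length at most }2.\tag{2}$$
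By (R) and Claim 1, each vertex of $K$ has one neighbor in $J$ and two non-light neighbors, which are either both in $R$ or both in $U$.

Suppose that some vertex of $K$ has two neighbors in $R$. A non-light vertex of $R$ belongs to $K$ and has two neighbors in $K$. It follows that $G[K]$ contains a cycle $C$, each of whose vertices has its third neighbor in $J$. By (2), $C$ has length 5 or 6.

If $C$ has length 5, then the sixth vertex of $K$ can be close to the vertices of $C$ only through its unique neighbor in $J$. That neighbor would have degree at least 6. So $C$ has length 6, and each pair of opposite vertices of $C$ has a common neighbor in $J$. These three vertices of $J$ are distinct and pairwise nonadjacent. We obtain an induced $Q_1$, a contradiction.

Therefore every vertex of $K$ has two neighbors in $U$. These neighbors are not light, so each of them has all three of its neighbors in $K$. Hence there are exactly $6\cdot2/3=4$ of them. By (2), the six vertices of $K$ are attached to the six different pairs of these four vertices.

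Two vertices of $K$ attached to disjoint pairs are close, so they have a common neighbor in $J$. The three resulting vertices of $J$ are distinct and pairwise nonadjacent. We obtain an induced $Q_2$, again a contradiction. ∎

## 5. Finding a safe set

We use Proposition 6 to show that $G$ has no cycle. This is absurd, so it proves Proposition 4.

### 5.1. Triangles and 4-cycles

**Lemma 7.** *$G$ has girth at least 5.*

*Proof.* Let $abc$ be a triangle, and let $p$ be the third neighbor of $b$. We show that $\{p\}$ is safe. Suppose that $(I,K)$ is an obstruction with $p\in I$ and $b\in K$.

If $a$ or $c$ lies outside $I\cup K$, then both are light, contrary to Lemma 5(a). If both lie in $K$, then two branches at $b$ meet $K$ in exactly $\{a,c\}$, and $b$ has degree at most 4 in $G^2[K]$. So we may assume $a\in I$ and $c\in K$. Then $b$ is a light neighbor of $c$, and $b$ lies in two branches at $c$. This contradicts Lemma 5(b). Hence $\{p\}$ is safe, and Proposition 6 shows that $G$ has no triangle.

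Now let $abcd$ be a 4-cycle. Let $d'$ be the third neighbor of $d$, and write $N(d')=\{d,e,e'\}$.

Suppose that there is an edge between $\{e,e'\}$ and $\{a,c\}$, say $e\sim a$. Consider an obstruction with $a\in I$. If $e\ne b$, the branch at $d$ through $a$ is $\{a,b,e\}$, and both $b$ and $e$ also lie in other branches at $d$. If $e=b$, then the vertex $b\notin I$ lies in all three branches at $d$. Either way, at most four vertices outside $I$ are close to $d$. So $d\notin K$, and $\{a\}$ is safe.

Otherwise $J=\{a,c,e,e'\}$ is independent. Consider an obstruction with $J\subseteq I$. The vertex $d'$ is light, and $b\notin I$ is a common neighbor of $a$ and $c$. So $d\notin K$ by Lemma 5(c). The branch $\{d,a,c\}$ at $d'$ now misses $K$, so $d'\notin K$. Hence $J$ is safe.

Both cases contradict Proposition 6. ∎

### 5.2. A test for safety

Let $J$ be a nonempty independent set. A *$J$-sequence* is a sequence $v_1,\dots,v_m$ of distinct vertices of $N(J)$ such that every vertex of $J$ is adjacent to some $v_i$.

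Let $\tau(v)$ be the number of neighbors of $v$ that have at least two neighbors in $J$. The *saving* of $v_i$ is
$$\sigma_i=\tau(v_i)+\bigl|\{j<i: v_j\text{ is close to }v_i\}\bigr|.$$
Given a *root* $v_r$, define *weights* by $f_i=0$ for $i<r$, by $f_r=1$, and by
$$f_i=-\sum_{\substack{j<i\\ v_j\text{ close to }v_i}}f_j\qquad\text{for }i>r.$$
Part (B) of the next lemma is an instance of the polynomial method of Alon and Tarsi [2].

**Lemma 8.** *The set $J$ is safe if it has a $J$-sequence satisfying one of the following conditions.*

(A) *Every saving is at least 2.*

(B) *For some root $v_r$ with $r<m$, we have $\sigma_r\ge1$ and $\sigma_m\geq3$, all other savings are at least 2, and $f_m\ne0$.*

*Proof.* Put $W=\{v_1,\dots,v_m\}$, and let $(I,K)$ be an obstruction with $J\subseteq I$. Then $W\cap I=\emptyset$. It suffices to prove that $W\cap K=\emptyset$. If this fails, then $G^2[K\setminus W]$ has a 5-coloring by minimality. We extend it to all of $W$, which is a contradiction.

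The vertex $v_i$ is close to at most $6-\tau(v_i)$ vertices outside $I$. Let $d_i$ be the number of $j>i$ with $v_j$ close to $v_i$. Then $v_i$ is close to at most $6-\sigma_i-d_i$ colored vertices. So its set $L_i$ of available colors satisfies
$$|L_i|\ge d_i+\sigma_i-1.$$
Under (A), we color $v_m,\dots,v_1$ greedily in this order.

Under (B), consider
$$P=\prod_{\substack{i<j\\ v_i\text{ close to }v_j}}(X_i-X_j).$$
Orient each edge of $G^2[W]$ from the smaller index to the larger. A term in the expansion of $P$ is specified by the set $S$ of arcs at which we choose $-X_j$. This term is a multiple of
$$\frac{X_m}{X_r}\prod_i X_i^{d_i}$$
exactly when outdegree minus indegree in $S$ equals $1$ at $v_r$, equals $-1$ at $v_m$, and equals $0$ elsewhere. The orientation is acyclic, so this happens exactly when $S$ is a directed path from $v_r$ to $v_m$.

The coefficient of this monomial is therefore the sum of $(-1)^{|S|}$ over all such paths. By the recursion for the weights, this sum is $f_m\ne0$. Each $|L_i|$ exceeds the exponent of $X_i$ in the monomial. The Combinatorial Nullstellensatz gives the required coloring. ∎

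By Proposition 6, no sequence in $G$ satisfies (A) or (B).

### 5.3. Six-cycles

**Lemma 9.** *$G$ has no 6-cycle.*

*Proof.* Let $c_0c_1\dots c_5$ be any 6-cycle, with indices modulo 6. By Lemma 7 it is induced. Let $y_i$ be the third neighbor of $c_i$. Again by Lemma 7, $y_i\not\sim y_{i+1}$, and $y_i=y_j$ is possible only for $j\in\{i,i+3\}$.

**Step 1.** *If $y_5\neq y_2$ and $y_5$ is adjacent to neither $y_1$ nor $y_2$, then $y_4\sim y_0$, $y_4\sim y_1$ and $y_0\not\sim y_2$.*

The set $J_0=\{c_0,c_3,y_1,y_2,y_5\}$ is independent. Each of $c_1,c_2,c_5$ has two neighbors in $J_0$. So $\tau(c_1),\tau(c_2),\tau(c_4)\ge1$ whenever $J\supseteq J_0$. The close pairs among $c_1,c_2,c_4,c_5$ are $c_1c_2$, $c_2c_4$, $c_4c_5$ and $c_5c_1$, together with $c_1c_4$ if $y_1=y_4$.

Suppose that $y_4\notin N(J_0)$. Take $J=J_0\cup\{y_4\}$, so that also $\tau(c_5)\ge1$. The sequence $c_1,c_2,c_4,c_5$ has savings at least $1,2,2,3$. With root $c_1$, its weights are $1,-1,1,-2$ if $y_1\ne y_4$, and $1,-1,0,-1$ if $y_1=y_4$. So (B) holds, a contradiction.

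Hence $y_4\in N(J_0)$, and in particular $y_4\ne y_1$. We can write $N(y_4)=\{c_4,y_k,w\}$, where $k\in\{1,2\}$ and $w$ is off the cycle.

Suppose that $w\notin N(J_0)$. Take $J=J_0\cup\{w\}$, so that $\tau(c_4)\geq2$. Then the sequence $c_4,c_2,c_1,c_5,y_4$ satisfies (A), a contradiction.

Hence $w\in N(J_0)$, and in particular $w\notin J_0$. It follows that $y_4$ is close to $c_k,c_4,c_5$ but not to $c_{3-k}$. From now on take $J=J_0$, with root $c_1$.

If $k=2$, the sequence $c_1,c_2,c_4,y_4,c_5$ has savings at least $1,2,2,2,3$ and weights $1,-1,1,0,-2$. So (B) holds, a contradiction. Therefore $k=1$.

Now consider the sequence
$$c_1,\ c_2,\ c_4,\ y_4,\ c_5,\ w.$$
Its first five savings are at least $1,2,2,2,3$, and its first five weights are $1,-1,1,-2,0$. By Lemma 7, $w$ is adjacent to neither $y_1$ nor $c_3$. Since $w\in N(J_0)$, it is adjacent to $c_0$, $y_2$ or $y_5$. So $w$ is close to $c_4$, to $y_4$, and to at least one of $c_1,c_2,c_5$. Its saving is thus at least 3.

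Moreover, $w$ is close to $c_1$ exactly when $w=y_0$, and close to $c_2$ exactly when $w\sim y_2$. So its weight is
$$1-\mathbf 1[w=y_0]+\mathbf 1[w\sim y_2].$$
Since (B) fails, this weight is zero. Hence $w=y_0$ and $y_0\not\sim y_2$, which proves Step 1.

**Step 2.** *If $y_i$ and $y_{i+3}$ are distinct and nonadjacent, then $y_i$ is adjacent to both $y_{i+2}$ and $y_{i-2}$.*

Otherwise we can label the cycle so that the hypothesis of Step 1 holds. Then $y_4\sim y_0,y_1$ and $y_2\not\sim y_0$. So the hypothesis of Step 1 also holds after the relabeling $i\mapsto1-i$, and we obtain $y_3\sim y_0,y_1$. Now $y_0y_3y_1y_4$ is a 4-cycle, a contradiction.

**Step 3.** *For every $i$, the vertices $y_i$ and $y_{i+3}$ are equal or adjacent.*

Suppose that $y_2$ and $y_5$ are distinct and nonadjacent. By Step 2, $y_5\sim y_1,y_3$ and $y_2\sim y_0,y_4$. Since $y_5$ is adjacent to neither $y_4$ nor $y_0$, we have $y_1\ne y_4$ and $y_3\ne y_0$. Also $y_1\not\sim y_3$, as there is no triangle. Step 2 now forces $y_1\sim y_4$ and $y_3\sim y_0$.

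All edges at the twelve vertices $c_i,y_i$ are now known, so these vertices form the whole of $G$. The pairs
$$\{c_0,c_3\},\ \{c_1,c_4\},\ \{c_2,c_5\},\ \{y_0,y_1\},\ \{y_3,y_4\},\ \{y_2,y_5\}$$
are 2-packings. They form a good coloring, a contradiction.

**Step 4.** *Conclusion.*

If $y_i=y_{i+3}$ for all $i$, then $G$ has an induced $Q_1$. So, by Step 3, there are vertices $A,B$ joined by three internally disjoint paths $Aa_ib_iB$, $i=1,2,3$. Their union is induced, because any two of its vertices lie on a common 6-cycle.

Let $a_i'$ and $b_i'$ be the third neighbors of $a_i$ and $b_i$. By Lemma 7, the $a_i'$ are distinct, the $b_i'$ are distinct, and $a_i'\ne b_i'$. For $i\neq j$, the vertices $a_i$ and $b_j$ are opposite on a 6-cycle. Step 3 applies to every 6-cycle, so $a_i'$ and $b_j'$ are equal or adjacent.

They cannot be equal. For example, if $a_1'=b_2'$, this vertex has the four distinct neighbors $a_1,b_2,a_3',b_3'$. So $a_i'\sim b_j'$ for all $i\ne j$.

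All edges at these fourteen vertices are now known, so they form the whole of $G$. The graph is bipartite, with one side consisting of $A$, the $b_i$ and the $a_i'$. Thus it has girth 6 and is the Heawood graph. But the Heawood graph has an induced $Q_2$, a contradiction. ∎

### 5.4. Five-cycles

**Lemma 10.** *$G$ has no 5-cycle.*

*Proof.* Let $c_0c_1\dots c_4$ be any 5-cycle, with indices modulo 5, and let $y_i$ be the third neighbor of $c_i$. Since $G$ has no cycle of length 3, 4 or 6:
$$\text{the }y_i\text{ are distinct and pairwise nonadjacent, and }y_i\text{ is not close to }y_{i\pm2}.\tag{3}$$

We claim that the path $c_2c_1y_1$ lies on a 5-cycle. Suppose not. Write
$$N(y_1)=\{c_1,p_1,p_2\},\qquad N(y_4)=\{c_4,q_1,q_2\}.$$
Then $J_0=\{c_0,c_3,y_2,p_1,p_2\}$ is independent. Each of $c_2,y_1,c_4$ has two neighbors in $J_0$. So $\tau(c_1)\ge2$ and $\tau(y_4)\ge1$ whenever $J\supseteq J_0$.

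By (3), $q_1$ and $q_2$ lie outside $J_0$, and their only possible neighbors in $J_0$ are $p_1$ and $p_2$. If both $q_1$ and $q_2$ had such a neighbor, $G$ would contain a 4-cycle or a 6-cycle. So we may assume that $q_2\notin N(J_0)$.

If also $q_1\notin N(J_0)$, take $J=J_0\cup\{q_1,q_2\}$, so that $\tau(c_4)\ge1$. Then the sequence $c_1,c_4,c_2,y_1,y_4$ satisfies (A), a contradiction.

Otherwise $q_1$ is close to $y_1$. Take $J=J_0\cup\{q_2\}$ and the sequence
$$c_1,\ c_4,\ c_2,\ y_1,\ y_4,\ q_1,$$
with root $c_4$. The vertex $c_1$ is close to $c_4$, $c_2$ and $y_1$. By (3), the close pairs among the last five vertices are exactly
$$c_4c_2,\quad c_2y_1,\quad c_4y_4,\quad c_4q_1,\quad y_1q_1,\quad y_4q_1.$$
So the savings are at least $2,1,2,2,2,3$, and the weights are $0,1,-1,1,-1,-1$. Thus (B) holds. This contradiction proves the claim.

The claim holds for every labeling of every 5-cycle. So if a vertex lies on a 5-cycle, then all three two-edge paths centered at it lie on 5-cycles. By connectivity, every two-edge path of $G$ lies on a 5-cycle. This 5-cycle is unique, since otherwise $G$ would have a cycle of length 3, 4 or 6.

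Attach a disc along every 5-cycle. Each edge lies on two discs, and the three discs at each vertex close up around it. We obtain a closed connected surface. With $n=|V(G)|$, its Euler characteristic is
$$n-\frac{3n}2+\frac{3n}5=\frac n{10}.$$
So $n=10$ or $n=20$. If $n=10$, then $G$ is the Petersen graph, which has an induced $Q_1$.

If $n=20$, the surface is the sphere and $G$ is the dodecahedron. Write it with vertices $u_i,v_i$ ($i\in\mathbb Z_{10}$) and edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+2}$. The five sets
$$\{u_{2k},\,u_{2k+3},\,v_{2k+6},\,v_{2k+7}\},\qquad k=0,\dots,4,$$
are 2-packings that partition the vertex set. So $G$ has a good coloring, a contradiction. ∎

### 5.5. Proof of Proposition 4

By Lemmas 7, 9 and 10, a shortest cycle $C$ of $G$ has length $g\ge7$. The third neighbors of the vertices of $C$ are distinct and pairwise nonadjacent, since otherwise there would be a cycle of length at most $\lfloor g/2\rfloor+3<g$.

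Write $g$ as a sum of $k\ge2$ terms, each equal to 3 or 4. Accordingly, choose $k$ vertices of $C$ whose removal leaves $k$ paths, each with two or three vertices. Let $J$ consist of the chosen vertices and the third neighbors of all the other vertices of $C$. Then $J$ is independent, and each end of each path has two neighbors in $J$.

Form a $J$-sequence by listing first the middle vertices of the three-vertex paths, and then the $2k$ ends $z_1,\dots,z_{2k}$ in cyclic order.

Each middle vertex has $\tau\geq2$. Each end either has $\tau\ge1$ or is adjacent to a middle vertex. The ends induce exactly the cycle $z_1z_2\dots z_{2k}$ in $G^2$. So the savings of the ends are at least $1,2,\dots,2,3$.

With root $z_1$, the weight of $z_i$ is $(-1)^{i-1}$ for $i<2k$, and the weight of $z_{2k}$ is $-2$. By Lemma 8(B), $J$ is safe. This contradicts Proposition 6, and completes the proofs of Proposition 4 and Theorem 1. ∎

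## 6. Sharpness

The following construction iterates a gadget of Liu and Wang [9].

**Proposition 11.** *Infinitely many connected cubic planar graphs are not $(1,2^4)$-colorable.*

*Proof.* Let $H_0$ be the triangular prism with one edge between its triangles subdivided, and call the new vertex the *root*. This graph has seven vertices and diameter 2. So in any $(1,2^4)$-coloring, at least three of its vertices belong to the independent class. Each triangle contains at most one of them, so the root is one of them.

Form $H_{k+1}$ from a 5-cycle by joining four of its vertices to the roots of four disjoint copies of $H_k$. The fifth vertex is the new root. Some vertex of the 5-cycle must belong to the independent class. By induction it is none of the first four, so it is the root.

Joining the roots of two copies of $H_k$ by an edge gives a connected cubic planar graph with no $(1,2^4)$-coloring. ∎

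## References

1. N. Alon, Combinatorial Nullstellensatz, *Combin. Probab. Comput.* 8 (1999), 7–29.
2. N. Alon and M. Tarsi, Colorings and orientations of graphs, *Combinatorica* 12 (1992), 125–134.
3. J. Balogh, A. Kostochka and X. Liu, Packing chromatic number of subdivisions of cubic graphs, *Graphs Combin.* 35 (2019), 513–537.
4. B. Brešar, S. Klavžar, D. F. Rall and K. Wash, Packing chromatic number, (1,1,2,2)-colorings, and characterizing the Petersen graph, *Aequationes Math.* 91 (2017), 169–184.
5. D. W. Cranston and S.-J. Kim, List-coloring the square of a subcubic graph, *J. Graph Theory* 57 (2008), 65–87.
6. A. El Zein and M. Mortada, Impact of local girth on the S-packing coloring of k-saturated subcubic graphs, arXiv:2603.25113.
7. N. Gastineau and O. Togni, S-packing colorings of cubic graphs, *Discrete Math.* 339 (2016), 2461–2470.
8. X. Hou, X. Liu and X. Wang, Every connected subcubic graph except the Petersen graph is packing (1,1,2,2)-colorable, arXiv:2603.23434.
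9. X. Liu and Y. Wang, Partition subcubic planar graphs into independent sets, arXiv:2408.12189.
10. X. Liu, X. Zhang and Y. Zhang, Every subcubic graph is packing (1,1,2,2,3)-colorable, arXiv:2404.09337.
11. M. Mortada and O. Togni, About S-packing coloring of subcubic graphs, *Discrete Math.* 347 (2024), 113917.
12. B. Tarhini and O. Togni, S-packing coloring of cubic Halin graphs, *Discrete Appl. Math.* (2024).
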